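# Furstenberg homogeneity, weak separation and finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Käenmäki and Rossi proved that a Furstenberg homogeneous self-similar set in $\mathbb R$ of dimension less than one satisfies the weak separation condition. They showed that the converse fails and asked for a characterization. We characterize homogeneous self-similar sets in $\mathbb R^d$ under an arithmetic condition on the contraction ratios, which holds for all commensurable ratios and for all ratios outside countably many hypersurfaces. Such a set is homogeneous exactly when, after factoring out a linear fibre, it has finite rotation group and is of finite type. With no condition on the ratios, we also characterize Dayan's weak homogeneity for all self-similar sets in $\mathbb R^d$.

## 1. Introduction

### Definitions

Let $Q=[0,1]^d$ and let $E\subset\mathbb R^d$ be compact. A *miniset* of $E$ is a subset of $(\lambda E+t)\cap Q$, where $\lambda\ge1$ and $t\in\mathbb R^d$. A *microset* is a Hausdorff limit of compact minisets. The set $E$ is *homogeneous* if every microset is a miniset [F]. It is *weakly homogeneous* if every microset is a finite union of minisets [D].

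Let $\mathrm{Sim}$ be the group of similarities of $\mathbb R^d$ with its usual topology. We write $g(x)=L_gx+g(0)$ and $L_g=r_gO_g$, with $r_g>0$ and $O_g$ orthogonal. A *homothety* is a similarity with $O_g=I$.

Throughout, $\Phi=\{\varphi_1,\dots,\varphi_m\}$ is a system of contracting similarities with linear parts $L_i=r_iO_i$ and attractor $E$. As usual, we assume that $E$ lies in no affine hyperplane. For a word $u$, the composition $\varphi_u$ has ratio $r_u$. We use the following notation:

- $r_*=\min_i r_i$;
- $S\subset\mathrm{Sim}$ is the monoid generated by $\Phi$, and $N=S^{-1}S$;
- $K$, the *rotation group*, is the closed group generated by the $O_i$;
- $G=\{g\in\mathrm{Sim}:O_g\in K\}$.

The *weak separation condition* (WSC) says that the identity is isolated in $N$; see [Z] for equivalent forms. A *neighbour map* is an $h\in N$ with $r_*\le r_h\le r_*^{-1}$ and $E\cap hE\ne\emptyset$. The system is of *finite type* if it has finitely many neighbour maps, in the sense of Bandt and Mesing [BM]. Exact overlaps are allowed. Finite type implies the WSC (Lemma 4.1), but it does not follow even from the open set condition.

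### Previous results

The strongest results I know of are the following.

1. Self-homothetic sets with strong separation are homogeneous; see [KR, Proposition 5.4].
2. Käenmäki and Rossi [KR, Theorem 5.5], using [FHOR], proved that a homogeneous self-similar set $E\subset\mathbb R$ with $\dim_HE<1$ satisfies the WSC. They gave an example, with ratios $1/2,1/5,1/7$, which satisfies the open set condition and is not homogeneous. They posed the problem of characterizing homogeneity.
3. Dayan [D] proved that self-homothetic sets with the WSC are weakly homogeneous. He proved the converse for self-homothetic sets in $\mathbb R$ of dimension less than one.

### New results

Call a linear subspace $W$ a *fibre* if it is $K$-invariant and $E$ has nonempty interior relative to $E+W$. The subspace $\{0\}$ is always a fibre, and $\mathbb R^d$ is a fibre exactly when $E$ has interior points. If there is a nonzero fibre, then $E$ contains a line segment.

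For a $K$-invariant subspace $W$, let $P$ be the orthogonal projection onto $W^\perp$. The *quotient system* $\Phi_W=\{P\varphi_i|_{W^\perp}\}$ has ratios $r_i$ and attractor $PE$. When $W=\mathbb R^d$, we regard it as having trivial rotation group, finite type and the WSC.

**Theorem A.** *For every $\Phi$, the following are equivalent.*

(a) *Every microset of $E$ is a countable union of minisets.*

(b) *There is $M$ such that every microset of $E$ is a union of at most $M$ minisets.*

(c) *There is a fibre $W$ such that $\Phi_W$ has finite rotation group and satisfies the WSC.*

*In particular, each of these is equivalent to weak homogeneity.*

Call the ratios $(r_1,\dots,r_m)$ *admissible* if at least one of the following holds:

- **(A1)** No $r_i$ belongs to the ring $\mathbb Z[r_1^{-1},\dots,r_m^{-1}]$.
- **(A2)** There is a field embedding $\sigma:\mathbb Q(r_1,\dots,r_m)\to\mathbb C$ with $|\sigma(r_i)|>1$ for all $i$.

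Condition (A1) holds outside a countable union of algebraic hypersurfaces. It also holds whenever all $1/r_i$ are integers.

All commensurable ratios are admissible, and hence so are those of every equicontractive system. Indeed, suppose $r_i=\rho^{n_i}$ with positive integers $n_i$. If (A1) fails, then $\rho$ is an algebraic integer. Its norm is a nonzero integer and $0<\rho<1$, so some conjugate has modulus greater than one. This gives (A2).

**Theorem B.** *Consider the condition*

> **(FT)** *There is a fibre $W$ such that $\Phi_W$ has finite rotation group and is of finite type.*

1. *For arbitrary ratios, (FT) implies that $E$ is homogeneous.*
2. *For admissible ratios, $E$ is homogeneous if and only if (FT) holds.*
3. *For arbitrary ratios, if $E$ is homogeneous, then there is a fibre $W$ as in Theorem A(c) for which the neighbour maps of $\Phi_W$ have only finitely many linear parts.*

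No assumption is made on translations, orthogonal parts, overlaps or dimension. Sufficiency is the easy direction in both theorems; the main content is necessity.

If $E$ contains no segment, its only fibre is $\{0\}$. This gives a direct strengthening of the theorem of Käenmäki and Rossi.

**Corollary C.** *Suppose $E\subset\mathbb R^d$ contains no line segment. If $E$ is homogeneous, then $K$ is finite, the WSC holds, and the neighbour maps have finitely many linear parts. For admissible ratios, $E$ is homogeneous if and only if $K$ is finite and $\Phi$ is of finite type.*

*A self-similar set in $\mathbb R$ with admissible ratios is homogeneous if and only if it contains an interval or is of finite type.*

Section 7 gives two explicit applications. I do not know whether admissibility can be removed from Theorem B(2). For example, $(3/8,2/9)$ is not admissible. The hypothesis is used only in the last step of Proposition 6.2.

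### Method

We first factor out all directions in which microsets can be slid. The sliding argument adapts the weak tangent constructions of Fraser, Henderson, Olson and Robinson [FHOR] and García [G].

We then show that the self-embeddings of the quotient are cylinder maps up to finitely many corrections. This uses a maximality argument in the style of Schief [S]. Under strong separation, related embedding results are due to Elekes, Keleti and Máthé [EKM].

Homogeneity now forces every *limit* of neighbour maps to have a finite algebraic expression. If finite type fails, a classical idea from expansive dynamics, the existence of asymptotic pairs (cf. [BW]), produces limits that cannot all have such expressions.

## 2. The sliding subspace

Write $A^{(\varepsilon)}$ for the closed $\varepsilon$-neighbourhood of $A$. Let $\mathcal G=\mathcal G(E)$ be the family of nonempty compact sets $A$ such that, for every $\varepsilon>0$, some homothety $H$ satisfies $A\subset(HE)^{(\varepsilon)}$. This family contains $E$ and all its microsets. It is closed under homotheties, Hausdorff limits and passing to nonempty compact subsets.

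**Lemma 2.1.** *The family $\mathcal G$ is $G$-invariant, and the homothety $H$ in its definition can be taken with arbitrarily large ratio. Every member of $\mathcal G$ is homothetic to a microset.*

*Proof.* A closed subsemigroup of a compact group is a group. Hence $\{O_s:s\in S\}$ is dense in $K$. Multiplying by a high power of $\varphi_1$ shows that this remains true if we require $r_s$ to be smaller than a prescribed number.

Let $g\in G$. Choose $s\in S$ with $r_s$ small and $O=O_gO_s^{-1}$ close to $I$. Then
$$gE\subset gs^{-1}E=OHE,$$
where $H$ is a homothety of ratio $r_g/r_s$. Thus $O^{-1}gE\subset HE$, and $O^{-1}gE$ is as close to $gE$ as we wish. This proves the first two assertions.

For the last assertion, apply a homothety so that $A\subset\operatorname{int}Q$. Choose $H_n$ of ratio at least one with $A\subset(H_nE)^{(1/n)}$. For large $n$, the sets $H_nE\cap A^{(1/n)}$ are minisets, and they converge to $A$. ∎

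Define the *sliding subspace*
$$V(E)=\{v\in\mathbb R^d:\ A\cup(A+v)\in\mathcal G\text{ for every }A\in\mathcal G\}.$$
It is closed under addition, by applying the definition twice. It is closed under negation because $\mathcal G$ is translation invariant. It is invariant under positive dilations and under $K$ because $\mathcal G$ is. So it is a $K$-invariant linear subspace.

**Lemma 2.2.** *Suppose $h_n\in\mathrm{Sim}\setminus\{\mathrm{id}\}$, $h_n\to\mathrm{id}$, and $E\cup h_nE\in\mathcal G$ for all $n$. Then $V(E)\ne\{0\}$.*

*Proof.* Since $E$ spans $\mathbb R^d$ affinely, $\max_E|u|$ is a norm on affine maps $u$. Write $h_n=\mathrm{id}+\varepsilon_nu_n$, where $u_n$ has norm one and $0<\varepsilon_n\to0$. Pass to a subsequence so that $u_n\to u$. Choose $x_0\in E$ such that $e=u(x_0)$ is a unit vector. We show that $e\in V(E)$.

*Claim.* For each $\eta\in(0,1)$ there is $c>0$ with the following property. For every $A\in\mathcal G$ there are $a\in[c,\eta]$ and a vector $e'$ with $|e'-e|\le\eta$ such that $A\cup(A+ae')\in\mathcal G$.

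Choose $s_0\in S$ with $|u-e|\le\eta/2$ on $s_0E$. Choose a finite set $T\subset S$ whose orthogonal parts are $\eta/2$-dense in $K$. Put $\rho=\min_{t\in T}r_t$ and $c=r_1\rho\eta$.

The allowed pairs $(a,e')$ form a compact set. By approximation, it therefore suffices to treat $A=HE$, where $H$ is a homothety of some ratio $\lambda$.

For large $n$, choose $k_n\ge0$ with
$$r_1\rho\eta<\frac{\lambda\varepsilon_n}{r_{s_0}r_1^{k_n}}\le\rho\eta.$$
Then choose $t_n\in T$ such that $s_n=s_0\varphi_1^{k_n}t_n$ satisfies $\|O_{s_n}-I\|\le\eta/2$. We have $a_n:=\lambda\varepsilon_n/r_{s_n}\in[c,\eta]$. In particular, $r_{s_n}\to0$.

The set $E\cup s_n^{-1}h_ns_nE$ is contained in $s_n^{-1}(E\cup h_nE)$, so it belongs to $\mathcal G$. Moreover,
$$s_n^{-1}h_ns_n(x)=x+\frac{a_n}{\lambda}\,O_{s_n}^{-1}u_n(s_nx).$$
Along a subsequence, $a_n\to a$, $O_{s_n}\to O$ and $s_nE\to\{x_1\}$ with $x_1\in s_0E$. Put $e'=O^{-1}u(x_1)$. Then $|e'-e|\le\eta$ and $E\cup(E+ae'/\lambda)\in\mathcal G$. Applying $H$ proves the claim.

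Now fix $A_0\in\mathcal G$. Apply the claim repeatedly to obtain
$$A_j=A_{j-1}\cup(A_{j-1}+a_je_j)\in\mathcal G.$$
Since $c\le a_j\le\eta$, we can stop when $1\le\sum a_j\le1+\eta$. The vector $v=\sum a_je_j$ satisfies $|v-e|\le3\eta$ and $A_0\cup(A_0+v)\in\mathcal G$. Let $\eta\to0$. ∎

**Lemma 2.3.** *Let $V=V(E)$, let $P$ be the projection onto $V^\perp$, and put $F=PE\subset V^\perp$. A nonempty compact set $A\subset\mathbb R^d$ belongs to $\mathcal G(E)$ if and only if $PA\in\mathcal G(F)$. Consequently $V(F)=\{0\}$.*

*Proof.* The forward implication follows by projecting.

By the definition of $V$, we have $E+D\in\mathcal G(E)$ for every nonempty finite $D\subset V$, and hence for every nonempty compact $D\subset V$. Since $F+D\subset E+(D-(I-P)E)$, also $F+D\in\mathcal G(E)$.

Suppose $PA\subset(\lambda F+t)^{(\varepsilon)}$. With $D=\lambda^{-1}(I-P)A$, we get $A\subset(\lambda(F+D)+t)^{(\varepsilon)}$. This proves the reverse implication.

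Finally, let $w\in V(F)$ and $A\in\mathcal G(E)$. Then
$$P(A\cup(A+w))=PA\cup(PA+w)\in\mathcal G(F),$$
so $A\cup(A+w)\in\mathcal G(E)$. Thus $w\in V\cap V^\perp=\{0\}$. ∎

## 3. Self-embeddings

We use an elementary counting fact. If $\Gamma\subset\mathrm{Sim}$ and the identity is isolated in $\Gamma^{-1}\Gamma$, then
$$\sup_{f\in\mathrm{Sim}}\#(\Gamma\cap f\Omega)<\infty\qquad\text{for every compact }\Omega\subset\mathrm{Sim}.\tag{1}$$
Indeed, cover $\Omega$ by finitely many sets $U$ so small that $U^{-1}U\cap\Gamma^{-1}\Gamma=\{\mathrm{id}\}$. Each $fU$ contains at most one element of $\Gamma$.

Let
$$\mathcal E=\{g\in G:gE\subset E\}.$$
This is a monoid containing $S$, and its elements have ratio at most one.

**Proposition 3.1.** *Suppose $V(E)=\{0\}$. Then:*

1. *$\Phi$ satisfies the WSC.*
2. *There is a finite set $C\subset\mathcal E$ with $\mathcal E\subset SC^{-1}$. In particular, $\mathcal E$ is countable.*
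3. *For every $g\in\mathcal E$, the set $gE$ has nonempty interior relative to $E$.*

*Proof.* If $h=g^{-1}g'$ with $g,g'\in\mathcal E$, then $E\cup hE\subset g^{-1}E$, so $E\cup hE\in\mathcal G$. By Lemma 2.2, the identity is isolated in $\mathcal E^{-1}\mathcal E$. This proves part 1.

For an open ball $B$ with centre $x\in E$ and radius $\rho\le1$, put
$$\mathcal E(B)=\{g\in\mathcal E:\ r_*\rho<r_g\le\rho,\ gE\cap B\ne\emptyset\}.$$
If $f(y)=\rho y+x$, then $f^{-1}\mathcal E(B)$ lies in a compact set independent of $B$. By (1), the numbers $\#\mathcal E(B)$ are bounded. Choose $B_0$ attaining the maximum and put $C=\mathcal E(B_0)$.

Let $g\in\mathcal E$. The ball $gB_0$ is again of the allowed kind, and $gC\subset\mathcal E(gB_0)$. By maximality,
$$\mathcal E(gB_0)=gC.$$
Every $y\in E\cap gB_0$ lies in $sE$ for some $s\in S\cap\mathcal E(gB_0)$. Then $s=gc$ for some $c\in C$. Hence $g=sc^{-1}$, which proves part 2. Also $y\in gcE\subset gE$. Thus $E\cap gB_0\subset gE$, which proves part 3. ∎

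## 4. Paths of neighbour maps

Let $B$ be a closed ball centred at $0$ with $\varphi_iB\subset B$ for all $i$. All sufficiently large such balls have this property, and it implies $E\subset B$. Put
$$\Omega_B=\{h\in\mathrm{Sim}:\ r_*\le r_h\le r_*^{-1},\ B\cap hB\ne\emptyset\},\qquad X_B=N\cap\Omega_B.$$
The set $\Omega_B$ is compact and contains all neighbour maps.

A *right move* replaces $h$ by $h\varphi_i$. A *left move* replaces $h$ by $\varphi_i^{-1}h$. Both preserve $N$. A *path* is a sequence of maps obtained by successive moves. Because ratios in $\Omega_B$ are bounded above and below, there is $J$ such that a path in $\Omega_B$ makes at most $J$ consecutive moves of the same kind.

**Lemma 4.1.**

1. *Every element of $X_B$ is reached from the identity by a path in $X_B$.*
2. *For every compact $\Omega\subset\mathrm{Sim}$ there are a ball $B$ and a finite set $T\subset S$ with $N\cap\Omega\subset T^{-1}X_BT$.*
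3. *If $X_B$ is infinite, it contains an infinite path of distinct neighbour maps.*

*Consequently, $\Phi$ is of finite type if and only if $N$ meets every compact set in a finite set. In particular, finite type implies the WSC.*

*Proof.* (1) Let $h=\varphi_u^{-1}\varphi_v\in X_B$, with $u,v$ not both empty. If $r_v\le r_u$, then $v$ is nonempty; delete its last letter. Otherwise delete the last letter of $u$. The resulting map has ratio in $[r_*,r_*^{-1}]$. The condition $\varphi_uB\cap\varphi_vB\ne\emptyset$ is preserved, so the map lies in $X_B$. Now induct on $|u|+|v|$.

(2) Let $h=\varphi_u^{-1}\varphi_v\in\Omega$. If $r_h<r_*$, delete letters from the end of $v$ until the ratio first lies in $[r_*,r_*^{-1}]$. If $r_h>r_*^{-1}$, do the same with $u$. The number of deletions is bounded in terms of $\Omega$. Thus $h=t^{-1}h't'$ with $t,t'$ in a fixed finite set $T\subset S$. Since $h'$ lies in the compact set $T\Omega T^{-1}$, it belongs to $X_B$ for a fixed large $B$.

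(3) By part 1 and König's lemma, there is an infinite path $(h_n)$ of distinct elements of $X_B$. Fix $n$ and write $h_{n+k}=\varphi_u^{-1}h_n\varphi_v$, where $u$ and $v$ record the intervening moves. Then $\varphi_uB\cap h_n\varphi_vB\neq\emptyset$. Both $|u|$ and $|v|$ tend to infinity with $k$. Hence $\operatorname{dist}(E,h_nE)=0$, and $h_n$ is a neighbour map. ∎

## 5. Proofs of Theorem A and Theorem B(1)

The implication (b)⇒(a) is trivial.

### (a) implies (c), with $W=V(E)$

By Lemma 2.1, every $A\in\mathcal G(E)$ is covered by countably many homothetic copies of $E$. By Baire's theorem, one of these copies contains a nonempty relatively open subset of $A$.

Use the notation $V,P,F$ of Lemma 2.3, and let $D$ be the closed unit ball of $V$. If $V=\mathbb R^d$, take $A=D$. Then $E$ has interior points, and (c) holds.

Otherwise, $F$ spans $V^\perp$ affinely and $V(F)=\{0\}$. So Proposition 3.1 applies to $\Phi_V$, and $\Phi_V$ satisfies the WSC. Write $S_V,K_V,\mathcal E_V$ for the objects associated with this system.

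Let $O\in K_V$. By Lemmas 2.1 and 2.3, $OF+D\in\mathcal G(E)$. Every nonempty relatively open subset of this set contains $OsF+D'$ for some $s\in S_V$ and some ball $D'$ of $V$. Hence there are a homothety $H$ of $V^\perp$, an element $s\in S_V$ and a ball $D''$ of $V$ such that
$$gF+D''\subset E,\qquad g=HOs.$$
Projecting gives $g\in\mathcal E_V$. By Proposition 3.1(3), $gF$ has interior relative to $F$. So $E$ has interior relative to $F+V=E+V$, and $V$ is a fibre.

Finally, $O=O_gO_s^{-1}$, and both $\mathcal E_V$ and $S_V$ are countable. Therefore $K_V$ is a countable compact group, and so it is finite. ∎

### (c) implies (b), and (FT) implies homogeneity

If $W=\mathbb R^d$, then $Q$ is a miniset and there is nothing to prove. Otherwise let $P$ project onto $W^\perp$ and put $F=PE$. Write $S_W,N_W,G_W$ for the objects associated with $\Phi_W$.

We first show:
$$\text{if }A\subset Q\text{ and }PA\subset fF\text{ for some }f\in G_W,\text{ then }A\text{ is a miniset of }E.\tag{2}$$
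Since $W$ is a fibre, $s_0F+D\subset E$ for some $s_0\in S_W$ and some ball $D$ of $W$. The rotation group of $\Phi_W$ is finite, so there are $s\in s_0S_W$ with $O_s=O_f$ and arbitrarily small ratio. Then $fs^{-1}(y)=\lambda y+t$ with $\lambda$ arbitrarily large. For large $\lambda$ and a suitable $w\in W$,
$$A\subset\lambda(sF+D)+t+w\subset\lambda E+t+w.$$
This proves (2).

Now let $A$ be a microset. Choose homotheties $H_n$ of $W^\perp$, with ratios $\lambda_n\ge1$, such that $PA\subset(H_nF)^{(1/n)}$. Put
$$C_n=\{s\in S_W:\ r_*<\lambda_nr_s\le1,\ \operatorname{dist}(H_nsF,PQ)\le1\}.$$
Then $PA$ lies in the $1/n$-neighbourhood of $\bigcup_{s\in C_n}H_nsF$.

The sets $H_nC_n$ lie in a compact set independent of $A$ and $n$. By the WSC and (1), $\#C_n\le M$ for a constant $M$. Pass to a subsequence along which $C_n=\{s_{n,1},\dots,s_{n,k}\}$ with $k$ fixed, and $H_ns_{n,j}\to f_j\in G_W$. Then
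$$PA\subset f_1F\cup\dots\cup f_kF.$$
By (2), $A$ is the union of the $k\le M$ minisets $A\cap P^{-1}(f_jF)$. This proves (b).

Suppose in addition that $\Phi_W$ is of finite type. The elements $s_{n,1}^{-1}s_{n,j}\in N_W$ converge to $f_1^{-1}f_j$. By Lemma 4.1, they equal their limits for all large $n$. Fix such an $n$ and put $f=f_1s_{n,1}^{-1}$. Then $f_jF=fs_{n,j}F\subset fF$ for every $j$. By (2), $A$ is a miniset. ∎

## 6. Homogeneity forces finite type

**Lemma 6.1.** *Let $D\subset\mathbb R$ be finite and symmetric. Call a finite sequence a chain if its successive differences lie in $D$. Suppose $A\subset\mathbb R$ is bounded and infinite, and any two of its points are joined by a chain in $A$. Then $\overline A$ is uncountable.*

*Proof.* Call a nonempty compact set $Y\subset\overline A$ *good* if each point of $Y$ starts arbitrarily long chains of distinct points in $Y$.

For a fixed length, there are only finitely many sequences of steps. So if $y_n\to y$ and each $y_n$ starts a chain of $\ell$ distinct points, we may pass to a subsequence along which these chains are translates of one another. They then converge to a chain of $\ell$ distinct points starting at $y$.

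Every point of $A$ starts arbitrarily long chains of distinct points in $A$, since $A$ is an infinite, connected, locally finite graph. Hence $\overline A$ is good.

If $Y$ is good, it is infinite, so its set $Y'$ of accumulation points is nonempty. Taking the $y_n$ above to be distinct points of $Y$ shows that $Y'$ is good.

The intersection of a nested family of good sets is good. Indeed, fix a point of the intersection and a length. The step sequences available in the individual sets form a nested family of nonempty finite sets, so they have a common element.

By Zorn's lemma there is a minimal good set $Y$. It satisfies $Y'=Y$, so it is perfect and uncountable. ∎

**Proposition 6.2.** *Suppose that $V(E)=\{0\}$, that $K$ is finite, and that every member of $\mathcal G(E)$ is contained in a homothetic copy of $E$. Then the elements of each $X_B$ have finitely many linear parts. If the ratios are admissible, then $\Phi$ is of finite type.*

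*Proof.*

**Step 1: limits of elements of $N$.** Let $\overline N$ be the closure of $N$ in $\mathrm{Sim}$, and let $C$ be as in Proposition 3.1. We claim that
$$\overline N\subset CNC^{-1}.\tag{3}$$
For $h=s^{-1}s'\in N$ we have $E\cup hE\subset s^{-1}E$. Taking limits, $E\cup hE\in\mathcal G$ for every $h\in\overline N$. By hypothesis, there is then a homothety $g$ with $g(E\cup hE)\subset E$. Thus $g$ and $gh$ both belong to $\mathcal E\subset SC^{-1}$. Writing $h=g^{-1}(gh)$ gives (3). In particular, $\overline N$ is countable.

**Step 2: linear parts.** The set $\{\log r_h:h\in X_B\}$ is bounded. By Lemma 4.1(1), it is connected by chains with steps $\pm\log r_i$. Its closure lies in the image of the countable compact set $\overline N\cap\Omega_B$. By Lemma 6.1, it is finite. Since $K$ is finite, the first assertion follows.

From now on, suppose that $\Phi$ is not of finite type. We show that both (A1) and (A2) fail.

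**Step 3: an asymptotic pair.** Fix $B$. The set $X_B$ is infinite, so it contains an infinite path $(h_n)$ of distinct maps. Define the compact sets
$$\Omega=\{x\mapsto h(x)+z:\ h\in\Omega_B,\ |z|\le r_*^{-1}\},$$
$$\Delta=\{h'(0)-h(0):\ h,h'\in\overline N\cap\Omega\}.$$
We claim that there are $\delta\ne0$ and an infinite sequence $i_1,i_2,\dots$ such that
$$L_{i_k}\cdots L_{i_1}\delta\in\Delta\qquad\text{for all }k\ge1.\tag{4}$$

Fix $\ell\ge1$. By Step 2 and boundedness, there are $n,n'$ such that $h_n$ and $h_{n'}$ have the same linear part and
$$0<|h_{n'}(0)-h_n(0)|<r_*^\ell.$$
Apply to both maps the successive moves of the path $h_n,h_{n+1},\dots$. The two maps stay in $N$ and keep equal linear parts, so their difference is always a constant vector. A right move leaves this vector unchanged. A left move with letter $i$ multiplies it by $L_i^{-1}$.

There are infinitely many left moves, so the difference eventually has length at least one. Stop the first time this happens, and call the difference $\delta_\ell$. Then $1\le|\delta_\ell|\le r_*^{-1}$. More than $\ell$ left moves have been made, and both maps have stayed in $\Omega$.

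Reading the last $\ell$ left moves backwards gives letters $i_{\ell,1},\dots,i_{\ell,\ell}$ with
$$L_{i_{\ell,k}}\cdots L_{i_{\ell,1}}\delta_\ell\in\Delta\qquad(1\le k\le\ell).$$
Let $\ell\to\infty$ along a diagonal subsequence for which $\delta_\ell$ converges and each letter stabilizes. Since $\Delta$ is closed, we obtain (4).

**Step 4: finite expansions.** We claim that there are a finite set $D\subset\mathbb R^d$ and an integer $J'$ such that every element of $K\Delta$ is a finite sum
$$\sum_j r_{u_j}^{-1}d_j,\qquad d_j\in D,\tag{5}$$
in which at most $J'$ of the words $u_j$ have any given length.

By (3) and Lemma 4.1(2), applied to $C^{-1}\Omega C$, there are a ball $B'$ and a finite set $\Gamma\subset\mathrm{Sim}$ with
$$\overline N\cap\Omega\subset\Gamma X_{B'}\Gamma.$$

Take $g\in X_{B'}$ and follow a path in $X_{B'}$ from the identity to $g$, keeping track of the image $y$ of $0$. A right move from $h$ adds $L_h\varphi_i(0)$ to $y$. A left move replaces $y$ by $L_i^{-1}y+\varphi_i^{-1}(0)$. By Step 2, all the added vectors lie in a fixed finite $K$-invariant set $D_0$. Therefore
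$$g(0)=\sum_j r_{u_j}^{-1}d_j,\qquad d_j\in D_0,$$
where $u_j$ records the left moves made after the $j$-th move. At most $J+1$ of these words have any given length.

For $f,f'\in\Gamma$,
$$(fgf')(0)=L_fg(0)+\big(f(0)+L_fL_gf'(0)\big).$$
The bracket takes finitely many values, again by Step 2. Taking differences and applying the finite group $K$ proves (5), with $J'=2(J+2)$.

**Step 5: arithmetic.** Let $\mathbb F=\mathbb Q(r_1,\dots,r_m)$. Regard $\mathbb R^d$ as a vector space over $\mathbb F$, and choose an $\mathbb F$-linear map $\xi:\mathbb R^d\to\mathbb F$ with $\xi(\delta)=1$.

By (4), $r_{i_1}\cdots r_{i_k}\delta\in K\Delta$. Applying $\xi$ to (5) gives, for every $k$, an identity
$$r_{i_1}\cdots r_{i_k}=\sum_j r_{u_j}^{-1}a_j,\qquad a_j\in\xi(D),\tag{6}$$
with at most $J'$ words of each length.

Suppose (A2) holds, and put $q=\max_i|\sigma(r_i)|^{-1}<1$. Applying $\sigma$ to (6) gives
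$$q^{-k}\le\frac{J'}{1-q}\max_{a\in\xi(D)}|\sigma(a)|\qquad\text{for every }k.$$
This is impossible.

Next let $R=\mathbb Z[r_1^{-1},\dots,r_m^{-1}]$. This is a Noetherian domain with fraction field $\mathbb F$. Choose $0\ne a\in R$ with $a\,\xi(D)\subset R$. By (6), $a\,r_{i_1}\cdots r_{i_k}\in R$ for every $k$.

Some letter $i$ occurs infinitely often in the sequence $(i_k)$. Multiplying by the reciprocals of the unwanted factors gives $ar_i^n\in R$ for all $n\ge0$. The ideals $ar_i^nR$ increase with $n$, because $r_i^{-1}\in R$. They must stabilize, so $ar_i^{n+1}\in ar_i^nR$ for some $n$. Hence $r_i\in R$, and (A1) fails. ∎

### Proof of Theorem B(2) and (3)

Let $E$ be homogeneous and put $V=V(E)$. By Section 5, $V$ is a fibre, and $\Phi_V$ has finite rotation group and satisfies the WSC. If $V=\mathbb R^d$, we are done.

Otherwise let $F=PE$. By Lemma 2.3, $V(F)=\{0\}$, and every $A\in\mathcal G(F)$ belongs to $\mathcal G(E)$. By Lemma 2.1 and homogeneity, such an $A$ lies in a homothetic copy of $E$. Projecting, it lies in a homothetic copy of $F$.

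So Proposition 6.2 applies to $\Phi_V$, which has the same ratios as $\Phi$. This gives part 3 and the necessity in part 2. The sufficiency in part 2 is part 1. ∎

## 7. Two applications

The first application needs no admissibility assumption. It settles the whole class to which the example of Käenmäki and Rossi belongs.

**Corollary 7.1.** *Let $\varphi_i(x)=r_ix+t_i$, where $m\ge2$, $r_i>0$ and $\sum r_i<1$. Suppose that the intervals $\varphi_i[0,1]$ have disjoint interiors and are listed from left to right, with $\varphi_1(0)=0$ and $\varphi_m(1)=1$. Then $E$ is homogeneous if and only if these intervals are pairwise disjoint or $\log r_1/\log r_m\in\mathbb Q$.*

*Proof.* The set $E$ has Lebesgue measure zero, so its only fibre is $\{0\}$. In a neighbour map $\varphi_u^{-1}\varphi_v$, cancel the common prefix of $u$ and $v$. There are finitely many possibilities in which one word becomes empty.

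In all other cases, up to interchanging the words, $u=i\,m^a$ and $v=(i+1)\,1^b$, where $\varphi_i(1)=\varphi_{i+1}(0)$ and $a,b\ge0$. The corresponding map is
$$x\mapsto1+\frac{r_{i+1}r_1^b}{r_ir_m^a}\,x.$$
Conversely, each such map with ratio in $[r_*,r_*^{-1}]$ is a neighbour map.

If no intervals touch, or if $\log r_1/\log r_m$ is rational, there are finitely many of these maps, and Theorem B(1) applies. Otherwise they have infinitely many ratios, and Theorem B(3) shows that $E$ is not homogeneous. ∎

The obstruction in [KR] comes from incommensurable ratios. The next example shows that translations alone can destroy homogeneity.

**Corollary 7.2.** *Let $\theta=\sum_{k\ge1}\epsilon_k11^{-k}$ with $\epsilon_k\in\{2,3\}$. The system*
$$\varphi_a(x)=(x+a)/11,\qquad a\in\{0,\theta,2,3\},$$
*satisfies the open set condition. Its attractor is homogeneous if and only if $\theta$ is rational.*

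*Proof.* We have $0\in E\subset[0,0.3]$. For $n\ge0$, put
$$\theta_n=\sum_{k\ge1}\epsilon_{n+k}11^{-k}\in E\cap[0.2,0.3].$$
If $|u|=|v|$, then $\varphi_u^{-1}\varphi_v$ is a translation by some $t$. Appending $a$ to $u$ and $b$ to $v$ replaces $t$ by $t'=11t+b-a$. There are three cases to consider.

- If $|t|>0.3$, then $|t'|>0.3$.
- If $t=0$ and $a\ne b$, the values with $|t'|\le0.3$ are $\pm\theta_0$.
- If $t=\theta_n$, then $t'=\theta_{n+1}+j+\eta\theta$ with $j\in\mathbb Z$ and $\eta\in\{0,\pm1\}$. If $j\ne0$, then $|t'|\ge0.4$. If $j=0$, then $a=\epsilon_{n+1}$ and $b\in\{0,\theta\}$, so $t'=\theta_{n+1}$ or $t'\ge0.4$. The case $t=-\theta_n$ is symmetric.

Thus the translations with $|t|\le0.3$ arising from distinct words of equal length are exactly the $\pm\theta_n$. They stay away from $0$, so the open set condition holds by the criterion of Bandt–Graf and Schief [BG, S].

All these translations are neighbour maps. Every other neighbour map is the identity, or is obtained by one move from the identity or from one of them. So the system is of finite type exactly when $\{\theta_n\}$ is finite. This happens exactly when $(\epsilon_k)$ is eventually periodic, that is, when $\theta\in\mathbb Q$. The ratios are admissible, and Corollary C applies. ∎
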